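# Horn uniformization in every maximum likelihood degree

Claude

*Autonomous unpublished manuscript*

ABSTRACT

Multiplying the maximum likelihood estimator of a variety by a Horn uniformization gives the estimator of another variety, with the same maximum likelihood degree $k$ but possibly smaller dimension. We show that the dimension can be lowered to $e$ exactly when the normalized variety of critical points is swept out by linear spaces of codimension $e$. The case $e=0$ is Huh's characterization of maximum likelihood degree one. For $k\geqslant 2$ one can always reach $e\leqslant 2\delta/k-1$, where $\delta$ is the degree of the discriminant of the likelihood equations. We also show that a variety has at most $k-1$ moduli, and that for prime $k$ it is either rigid or reducible to dimension $k-1$. These bounds are sharp.

## 1. Main results

**1.1**

Let $T=(\mathbb C^*)^m$, $m\geqslant 2$, with coordinates $p_1,\dots,p_m$ and entrywise product $*$. Let $X\subseteq T$ be a closed irreducible subvariety. A smooth point $x\in X$ is *critical* for the data $\mathbf u\in\mathbb P^{m-1}$ if the form $\sum_i u_i\,\mathrm{dlog}\,p_i$ vanishes on $T_xX$. The closure of the set of such pairs is the *variety of critical points*
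$$\mathfrak X\subseteq X\times\mathbb P^{m-1}.$$
Its degree $k$ over $\mathbb P^{m-1}$ is the *maximum likelihood degree* of $X$ [CHKS06, HKS05]. We assume throughout that $k\geqslant1$. Then $\mathfrak X$ is irreducible of dimension $m-1$, and $\dim X\leqslant m-1$.

A *Horn uniformization* is a rational map
$$H:\mathbb P^{m-1}\dashrightarrow T,\qquad H(\mathbf u)=\mathbf d*\prod_{i=1}^n\langle \mathbf b_i,\mathbf u\rangle^{\mathbf b_i},$$
where $\mathbf d\in T$, $n\geqslant 0$, and $\mathbf b_1,\dots,\mathbf b_n\in\mathbb Z^m$ are nonzero vectors with sum zero. Here $t^{\mathbf b}=(t^{b_1},\dots,t^{b_m})$. These maps form a group under $*$.

Building on Horn and Kapranov [Hor89, Kap91], Huh proved that $k=1$ if and only if the critical point is given by a Horn uniformization [Huh14]. See [DMS21] for the statistical form of this result. We ask what becomes of it for an arbitrary variety.

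PROBLEM. *How much of the maximum likelihood estimator of a variety is accounted for by a Horn uniformization?*

DEFINITION 1. The *likelihood cover* of $X$ is the normalization
$$\pi:Y\longrightarrow\mathbb P^{m-1}$$
of $\mathbb P^{m-1}$ in the function field of $\mathfrak X$. It is a finite morphism of degree $k$. The *estimator* of $X$ is the induced rational map $\Psi_X:Y\dashrightarrow X$. A *linear subspace* of $Y$ is a closed subvariety that $\pi$ maps isomorphically onto a linear subspace. A *line* is a linear subspace of dimension one.

DEFINITION 2. Two subvarieties $X,Z\subseteq T$ are *Horn twists* of each other if their likelihood covers can be identified over $\mathbb P^{m-1}$ so that
$$\Psi_X=H(\mathbf u)*\Psi_Z$$
for a Horn uniformization $H$. The *Horn dimension* $e(X)$ is the smallest dimension of a Horn twist of $X$.

Every $X$ can be twisted by every $H$ (Lemma 15). The critical points on $X$ are those on $Z$ multiplied by the explicit vector $H(\mathbf u)$. Thus maximum likelihood estimation on $X$ reduces to a problem of the same kind in $e(X)$ unknowns. Our first theorem determines this number.

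THEOREM 3. *For $0\leqslant e\leqslant m-2$, the following are equivalent:*

(i) *$X$ is a Horn twist of a variety of dimension at most $e$.*

(ii) *A general point of $Y$ lies on a linear subspace of codimension $e$ in $Y$.*

(iii) *For a general linear subspace $\Lambda\subseteq\mathbb P^{m-1}$ of dimension $e+1$, the variety $\pi^{-1}(\Lambda)$ is a union of lines.*

For $e=0$, condition (ii) says that $k=1$ and condition (i) says that $\Psi_X$ is a Horn uniformization. This is Huh's theorem. Note that (ii) and (iii) involve only the cover $\pi$, and not the embedding of $X$ in the torus.

**1.2**

Let $\delta$ be the number of branch points of $\pi$ over a general line of $\mathbb P^{m-1}$, counted with multiplicity. It is the degree of the discriminant of the cover; compare the data-discriminant of [RT15]. If $g$ is the genus of the preimage of a general line, then
$$\delta=2g-2+2k.$$
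In particular, $\delta=0$ exactly when $k=1$. The next theorem says that a small discriminant forces a Horn factor.

THEOREM 4. *Every variety of maximum likelihood degree $k\geqslant2$ is a Horn twist of a variety of dimension at most*
$$\frac{2\delta}{k}-1.$$
*For every $n\geqslant1$ there is a variety with $e(X)=2\delta/k-1=n$.*

The bound does not involve $m$ or the dimension of $X$. The lines required by Theorem 3 come from bend-and-break, with the optimal constant of Jovinelly, Lehmann, and Riedl [JLR25].

**1.3**

A consequence of Huh's theorem is that, up to scaling of coordinates, only countably many varieties have $k=1$. To extend this, define the *number of moduli* $\mu(X)$ to be the smallest transcendence degree over $\mathbb Q$ of a field of definition of a translate $\mathbf d*X$. We call $X$ *rigid* if $\mu(X)=0$.

THEOREM 5. *A variety of maximum likelihood degree $k$ satisfies $\mu(X)\leqslant k-1$.*

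So, up to scaling, these varieties lie in countably many algebraic families with at most $k-1$ parameters each. Moreover, the moduli always come from a variety of small dimension.

THEOREM 6. *Suppose that $\mu=\mu(X)\geqslant1$. There are a divisor $r$ of $k$ and a factorization*
$$\Psi_X^{\,r}=\Psi_1*\Psi_2,$$
*where $\Psi_1$ is the pullback to $Y$ of the estimator of a variety defined over $\overline{\mathbb Q}$, and $\Psi_2$ is the pullback of the estimator of a variety $Z$ of maximum likelihood degree $k/r$, with*
$$\dim Z\leqslant \frac kr-1\qquad\text{and}\qquad\dim Z<\frac{2k}{r\mu}+\frac32 .$$
*If the monodromy group of $\pi$ is primitive, one can take $r=1$ and $\Psi_1$ a Horn uniformization.*

COROLLARY 7. *If the monodromy group of $\pi$ is primitive, for example if $k$ is prime, then $X$ is rigid or is a Horn twist of a variety of dimension at most $k-1$.*

For $k=2$ this resembles the theorem of Corlette and Simpson that a nonrigid Zariski dense $\mathrm{SL}_2$ local system comes from a curve [CS08]. When the number of moduli is close to its maximum, no hypothesis on the monodromy is needed.

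THEOREM 8. *Let $k\geqslant2$ and $\mu=\mu(X)$.*

(i) *If $\mu\geqslant k/2$, then $e(X)\leqslant4$.*

(ii) *If $\mu>(3k+1)/4$, then $X$ is a Horn twist of a curve.*

(iii) *If $\mu=k-1$, then either $X$ is a Horn twist of a rational curve, or $k=4$, $Y$ is the Veronese surface or a cone over it, and $X$ is a Horn twist of a surface.*

## 2. Examples and remarks

*Example* 9. Let $P\subset\mathbb R^n$ be an $n$-dimensional lattice polytope. Let $f$ be a Laurent polynomial supported on $P\cap\mathbb Z^n$ whose coefficients are algebraically independent over $\mathbb Q$, and let
$$X=\{(\mathbf x,f(\mathbf x))\}\subseteq(\mathbb C^*)^{n+1}.$$
The likelihood equations read
$$(u_1:\dots:u_n:u_{n+1})=(-x_1\partial_1f:\dots:-x_n\partial_nf:f).$$
These sections have no common zero on the polarized toric variety of $P$, which is therefore the likelihood cover. In terms of normalized volumes,
$$k=\mathrm{Vol}(P),\qquad\delta=(n+1)\mathrm{Vol}(P)-\mathrm{Vol}(\partial P).$$
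The section $\varphi_\partial$ of Section 3.5 is obtained by applying $\partial$ to the coefficients of $f$. Hence Lemma 20 gives $\mu(X)=|P\cap\mathbb Z^n|-n-1$.

By Ito's theorem [Ito15], $Y$ is swept out by linear subspaces of dimension $s$ exactly when $P$ is a Cayley polytope of length $s+1$. After a monomial change of variables we then have
$$f=f_0(\mathbf x)+y_1f_1(\mathbf x)+\dots+y_sf_s(\mathbf x).$$
Write $b_j$ for the datum attached to $y_j$, write $c$ for the one attached to $f$, and put $\sigma=c+\sum_j b_j$. At a critical point,
$$(\mathbf x,\,y_j,\,f)=\Big(\mathbf 1,\,-\frac{b_j}{\sigma},\,\frac c\sigma\Big)*\Big(\mathbf x,\,\frac{f_0}{f_j},\,f_0\Big).$$
The first factor is a Horn uniformization, and the second depends on only $n-s$ variables. This is the Cayley trick of [GKZ94]. Theorem 3 shows that a reduction of this kind exists for any variety whose likelihood cover is ruled by linear spaces.

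*Example* 10. In Example 9, let $P$ be the standard simplex dilated by $s\geqslant2$. Then $Y=\mathbb P^n$ and $\pi^*\mathcal O(1)=\mathcal O(s)$, so $Y$ contains no lines. Hence
$$e(X)=n,\quad k=s^n,\quad\delta=(n+1)(s-1)s^{n-1},\quad\mu(X)=\tbinom{n+s}{n}-n-1 .$$

- For $s=2$ we have $2\delta/k-1=n$, so Theorem 4 is sharp in every dimension.
- For $n=1$ we have $\mu=k-1$, so Theorem 5 is sharp.
- For $(n,s)=(4,2)$ we have $(k,\mu,e)=(16,10,4)$, so the conclusion of Theorem 8(i) cannot be improved.
- For $(n,s)=(2,3)$ we have $(k,\mu,e)=(9,7,2)$, so the threshold in Theorem 8(ii) cannot be lowered.
- The case $(n,s)=(2,2)$ is the exception in Theorem 8(iii).

*Example* 11. Fix $k\geqslant2$ and a transcendental number $z$. Consider $k$ binary random variables with a prescribed product of odds:
$$X=\{p_i+q_i=1,\ \ p_1\cdots p_k=z\,q_1\cdots q_k\}\subseteq(\mathbb C^*)^{2k}.$$
For data $(\mathbf u,\mathbf v)$, the critical points are given by $p_i=x_i/(u_i+v_i)$, where
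$$x_i=u_i+\lambda,\qquad y_i=v_i-\lambda,\qquad x_1\cdots x_k=z\,y_1\cdots y_k .$$
So the maximum likelihood degree is $k$, and $Y$ is the normalization of this hypersurface in the space $\mathbb P^{2k}$ with coordinates $(\mathbf x,\mathbf y,\lambda)$. We have $\varphi_\partial=-\lambda\,\partial z/z$, so $X$ is not rigid by Lemma 20.

A line $(x_i(1+ta_i),\,y_i(1+tb_i),\,\lambda+tc)$ through a general point lies on the hypersurface exactly when $\mathbf b$ is a permutation of $\mathbf a$. Linear subspaces through a general point therefore have dimension at most $k$, while $\dim Y=2k-1$. Thus $e(X)=k-1$, and the bound in Corollary 7 is attained for every prime $k$.

*Example* 12. If $k=2$, then $Y$ is a double cover $w^2=D(\mathbf u)$ with $\deg D=\delta=2s$. In this case $e(X)\leqslant s$. Indeed, we may assume $s\leqslant m-2$. Take $\Lambda$ of dimension $s+1$ and a point $\mathbf u\in\Lambda$ with $D(\mathbf u)\neq0$. The polynomial $D(\mathbf u+t\mathbf v)$ is a square when the coefficients of $t^{s+1},\dots,t^{2s}$ in its square root vanish. These are $s$ homogeneous equations on the space $\mathbb P^s$ of directions $\mathbf v$. They have a solution, so Theorem 3(iii) holds.

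Euclidean tetrahedra give an instance. Their edge lengths $u_{ij}$ and dihedral angles $\theta_{ij}$ satisfy Schläfli's identity
$$\sum u_{ij}\,d\theta_{ij}=0 .$$
Each $\tan\theta_{ij}$ is the volume times a nonzero rational function of $\mathbf u$, and the squared volume is a multiple of the Cayley–Menger sextic $D$. By Lemma 15, the points $\big(\exp(2\sqrt{-1}\,\theta_{ij})\big)$ fill out a rigid fivefold $X\subseteq(\mathbb C^*)^6$ with $k=2$ and $\delta=6$. So $X$ is a Horn twist of a variety of dimension at most three.

It is not a Horn twist of a curve. The logarithmic tangent directions of a curve with $k=2$ lie on a line or a conic, so $D$ would be a polynomial in three linear forms. But the six partial derivatives of $D$ are linearly independent, because they transform by distinct characters under sign changes of the $u_{ij}$. Hence the rigid alternative in Corollary 7 is needed.

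*Remark* 13. For a finite set $A\subset\mathbb Z^n$ and $k\geqslant1$, consider the Euler stratum [TW24]
$$\big\{f\in\mathbb C^A:\ |\chi((\mathbb C^*)^n\setminus\{f=0\})|=k\big\}.$$
It has dimension at most $n+k$, whatever the size of $A$. Indeed, the graph of $f$ has maximum likelihood degree $k$ by [Huh13], and scaling uses $n+1$ parameters. The claim follows from Theorem 5, applied to a point of the stratum of maximal transcendence degree.

For linear spaces, $k$ is the beta invariant of a matroid. There Theorem 5 is parallel to the bound by the beta invariant on the number of cells in a matroid subdivision [Spe08].

*Remark* 14. We do not classify the varieties with $e(X)=\dim X$. We also do not classify the rigid varieties with $k\geqslant2$.

## 3. Proofs

Lemmas 16 and 17 are the residue calculation behind the theorem of Horn, Kapranov, and Huh, carried out along a family of lines. We work over $\mathbb C$.

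**3.1**

A *cover* is a finite surjective morphism $\pi:Y\to\mathbb P^{m-1}$ with $Y$ normal and irreducible. We put $h=\pi^*\mathcal O(1)$ and regard the $u_i$ as sections of $h$. A rational map $\Psi=(\Psi_1,\dots,\Psi_m):Y\dashrightarrow T$ is *critical* if
$$\sum_{i=1}^m u_i\,\mathrm{dlog}\,\Psi_i=0 \tag{1}$$
as a rational section of $\Omega^1_Y\otimes h$.

Critical maps on $Y$ form a group under $*$. Estimators are critical by definition. Horn uniformizations are critical because
$$\sum_i\langle\mathbf b_i,\mathbf u\rangle\,\mathrm{dlog}\langle\mathbf b_i,\mathbf u\rangle=d\Big\langle\sum_i\mathbf b_i,\mathbf u\Big\rangle=0 .$$

LEMMA 15. *Let $\Psi$ be critical, and let $Z$ be the closure of its image. The function field of the variety of critical points of $Z$ is the subfield $\mathbb C(\mathbb P^{m-1})(\Psi_1,\dots,\Psi_m)$ of $\mathbb C(Y)$, and $\Psi$ is the pullback of the estimator of $Z$.*

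*Proof.* At a general point $y$, the map $\Psi$ is a submersion onto the smooth locus of $Z$. By (1), the point $\Psi(y)$ is critical on $Z$ for the data $\pi(y)$. So $(\Psi,\pi)$ maps $Y$ into the variety of critical points of $Z$. That variety is irreducible of dimension $m-1$, and $\pi$ is finite, so the map is dominant. $\square$

Multiplication by a Horn uniformization does not change the subfield in Lemma 15. Hence $H^{-1}*\Psi_X$ is the estimator of a Horn twist of $X$ for every $H$.

**3.2**

A curve $L\subseteq Y$ is a line if and only if $h\cdot L=1$, since a finite birational morphism onto $\mathbb P^1$ is an isomorphism. It follows that the lines are exactly the subschemes with Hilbert polynomial $t+1$. They are therefore parametrized by a projective scheme, and the union of the lines in any closed subset of $Y$ is closed.

Let $\Psi$ be critical, and let $Y^\circ$ be the open set of smooth points of $Y$ at which $\Psi$ is a morphism to $T$. For a line $L$ meeting $Y^\circ$ and a point $x\in L$, put
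$$\mathbf b_x=\big(\mathrm{ord}_x\Psi_1|_L,\dots,\mathrm{ord}_x\Psi_m|_L\big)\in\mathbb Z^m .$$

LEMMA 16. *We have $\sum_{x\in L}\mathbf b_x=0$, and $\langle\mathbf b_x,\pi(x)\rangle=0$ for every $x\in L$.*

*Proof.* The first identity says that principal divisors have degree zero. For the second, restrict (1) to $L$, trivialize $h$ near $x$, and take the residue at $x$. $\square$

LEMMA 17. *Let $S$ be an irreducible projective family of lines whose union is $Y$. There is a Horn uniformization $H$ such that $\Psi'=H^{-1}*\Psi$ is constant on every line of $S$ that meets its domain of definition.*

*Proof.* To each $L\in S$ meeting $Y^\circ$, attach the finite multiset of its nonzero vectors $\mathbf b_x$. There are countably many such multisets, and a complex variety is not a countable union of proper closed subsets. So one multiset $B$ occurs on a Zariski dense subset $S_B\subseteq S$. By Lemma 16 its elements sum to zero, and
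$$H=\prod_{\mathbf b\in B}\langle\mathbf b,\mathbf u\rangle^{\mathbf b}$$
is a Horn uniformization.

The lines of $S$ cover $Y$. Hence those lying over one of the hyperplanes $\langle\mathbf b,\mathbf u\rangle=0$, $\mathbf b\in B$, form a proper closed subset of $S$. Remove them from $S_B$, which stays dense.

Let $L\in S_B$ and $\mathbf b_x\neq0$. The form $\langle\mathbf b_x,\mathbf u\rangle$ restricts to a nonzero linear form on $L\simeq\mathbb P^1$. By Lemma 16 its divisor is the point $x$. Therefore
$$\mathrm{div}(H_j|_L)=\sum_x(\mathbf b_x)_j\cdot x=\mathrm{div}(\Psi_j|_L),\qquad1\leqslant j\leqslant m,$$
and $\Psi'$ is constant on $L$.

The triples $(L,y,y')$ with $L\in S$ and $y,y'\in L$ form an irreducible variety, in which those with $L\in S_B$ are dense. So $\Psi'(y)=\Psi'(y')$ for every triple at which both sides are defined. $\square$

**3.3**

*Proof of Theorem 3.* Suppose (i), and let $Z$ be a Horn twist of dimension $e'\leqslant e$. Its variety of critical points is birational to $Y$ over $\mathbb P^{m-1}$. Over the smooth locus of $Z$ it is a bundle whose fibers project isomorphically onto linear subspaces of codimension $e'$ in $\mathbb P^{m-1}$.

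The strict transform in $Y$ of a general fiber is finite and birational over a linear space, so it is a linear subspace of $Y$. A general point of $Y$ lies on one of these, and hence on a linear subspace of codimension $e$. This proves (ii).

Suppose (ii). For general $\Lambda$, a general point $y\in\pi^{-1}(\Lambda)$ lies on a linear subspace $\Pi$ of codimension $e$. The linear space $\pi(\Pi)\cap\Lambda$ has positive dimension and contains $\pi(y)$. So it contains a line through $\pi(y)$, and this line lifts to $\Pi$. This proves (iii).

Suppose (iii). Consider the irreducible variety
$$I=\{(y,\Lambda)\mid y\in Y,\ \dim\Lambda=e+1,\ \pi(y)\in\Lambda\}.$$
For each irreducible component $S$ of the space of lines in $Y$, consider its closed subset
$$I_S=\{(y,\Lambda)\mid y\in L\subseteq\pi^{-1}(\Lambda)\text{ for some }L\in S\}.$$
There are finitely many $I_S$, and by (iii) their union is dense. So $I_S=I$ for one $S$. In particular, the lines of $S$ cover $Y$. Apply Lemma 17 to $S$ and $\Psi_X$. The resulting map $\Psi'$ is the estimator of a Horn twist $Z$ of $X$.

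Take a general point $y$, so that $\pi$ is étale at $y$ and $\ker d\Psi'_y$ has codimension $\dim Z$ in $T_yY$. If $\dim Z\geqslant e+1$, there is an $(e+1)$-dimensional $\Lambda$ through $\pi(y)$ with
$$T_y\pi^{-1}(\Lambda)\cap\ker d\Psi'_y=0 .$$
Since $I_S=I$, some line of $S$ passes through $y$ and lies in $\pi^{-1}(\Lambda)$. The map $\Psi'$ is constant on this line, so its tangent direction lies in the intersection above. This is a contradiction, and (i) follows. $\square$

**3.4**

We use the following theorem of [JLR25]. The earlier version of Miyaoka and Mori [MM86] has $2n$ in place of $n+1$, which would not produce lines.

THEOREM 18. *Let $M$ be a complex projective variety of dimension $n$, let $h$ be a nef divisor on $M$, and let $C$ be an irreducible curve in the smooth locus of $M$ with $K_M\cdot C<0$. Every point of $C$ lies on a rational curve $R$ with*
$$h\cdot R\leqslant(n+1)\,\frac{h\cdot C}{-K_M\cdot C}.$$

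*Proof of Theorem 4.* Put $n=e(X)$. A point has maximum likelihood degree one, so $1\leqslant n\leqslant m-1$. Let $\Lambda$ be a general linear subspace of dimension $n$, and put $M=\pi^{-1}(\Lambda)$.

By Bertini's theorem, $M$ is normal and irreducible. The preimage $C$ of a general line of $\Lambda$ is a smooth irreducible curve of genus $g$ in the smooth locus of $M$. We have $h\cdot C=k$, and adjunction gives
$$-K_M\cdot C=(n-1)k-(2g-2)=(n+1)k-\delta .$$

Suppose that $\delta<(n+1)k/2$. By Theorem 18, every point of $C$ lies on a curve $R\subseteq M$ with $h\cdot R<2$. Since $h$ is ample, $R$ is a line. The curves $C$ sweep out a dense subset of $M$, so $M$ is a union of lines. Theorem 3 now gives $e(X)\leqslant n-1$, a contradiction.

Hence $\delta\geqslant(n+1)k/2$, which is the stated bound. Example 10 shows that it is attained for every $n$. $\square$

**3.5**

Let $\mathcal D$ be the complex vector space of all derivations $\mathbb C\to\mathbb C$. If $F\subseteq\mathbb C$ is a finitely generated field, the derivations vanishing on $F$ form a subspace of codimension $\mathrm{trdeg}_{\mathbb Q}F$.

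Let $\Psi$ be a critical map on a cover $Y$. Extend $\partial\in\mathcal D$ in any way to a derivation $\tilde\partial$ of $\mathbb C(Y)$, and define a rational section of $h$ by
$$\varphi_\partial=\varphi_\partial(\Psi)=\sum_{i=1}^m u_i\,\frac{\tilde\partial\Psi_i}{\Psi_i}.$$
Two extensions differ by a $\mathbb C$-linear derivation. By (1), $\varphi_\partial$ is therefore independent of the extension. It is $\mathbb C$-linear in $\partial$ and additive in $\Psi$.

The *standard extension* is the unique one that kills the functions $a_j=u_j/u_m$, $j<m$. It preserves every field between $\mathbb C(\mathbb P^{m-1})$ and $\mathbb C(Y)$, and it commutes with each $\partial/\partial a_j$.

LEMMA 19. *The following hold.*

(i) *$\varphi_\partial\in H^0(Y,h)$.*

(ii) *If $\varphi_\partial=\sum_ic_iu_i$ with $c_i\in\mathbb C$, then $\tilde\partial\Psi_i=c_i\Psi_i$ for the standard extension.*

(iii) *If $\varphi_\partial=0$, then $\partial$ kills the coefficients of the reduced Gröbner basis, for any fixed term order, of the ideal $J\subseteq\mathbb C[p_1,\dots,p_m]$ of the image of $\Psi$.*

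*Proof.* (i) Let $E$ be a prime divisor of $Y$. Choose étale coordinates $t_1,\dots,t_{m-1}$ at its generic point with $E=\{t_1=0\}$, and take the extension that kills all the $t_j$. Derivations extend along étale maps, so $\tilde\partial$ preserves the local ring $\mathcal O_{Y,E}$.

Each $\Psi_i$ is a unit times a power of $t_1$. Hence $\tilde\partial\Psi_i/\Psi_i\in\mathcal O_{Y,E}$, and $\varphi_\partial$ has no pole along $E$. Since $Y$ is normal, $\varphi_\partial$ is regular.

(ii) Put $a_m=1$. By (1), we have $\sum_ia_i\,\partial\log\Psi_i/\partial a_j=0$ for $j<m$. Applying the standard extension to this identity gives
$$\frac{\partial}{\partial a_j}\Big(\frac{\varphi_\partial}{u_m}\Big)=\frac{\tilde\partial\Psi_j}{\Psi_j},\qquad j<m .$$
This proves the claim for $j<m$. The case $j=m$ then follows from the definition of $\varphi_\partial$.

(iii) By (ii), the standard extension kills every $\Psi_i$. So $J$ is stable under the operation $G\mapsto G^\partial$ of applying $\partial$ to coefficients. Let $G$ be an element of the reduced Gröbner basis. It is monic, so no monomial of $G^\partial\in J$ lies in the initial ideal of $J$. Hence $G^\partial=0$. $\square$

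Now take $\Psi=\Psi_X$. Let $U\subseteq H^0(Y,h)$ be the span of $u_1,\dots,u_m$, and put
$$W=U+\{\varphi_\partial\mid\partial\in\mathcal D\}\subseteq H^0(Y,h).$$

LEMMA 20. *We have $\dim W=m+\mu(X)$.*

*Proof.* Translating $X$ by $\mathbf d$ changes $\varphi_\partial$ by $\sum_i(\partial d_i/d_i)u_i$. So the surjection $\kappa:\mathcal D\to W/U$ is unchanged by translation.

Suppose that a translate of $X$ is defined over a finitely generated field $F$, and that $\partial$ vanishes on $F$. Then $\partial$ extends to the function field of this translate, and further to $\mathbb C(Y)$, so as to kill all the $\Psi_i$. Thus $\kappa(\partial)=0$. This shows that $\dim W/U\leqslant\mu(X)$.

For the reverse inequality, choose a point $y_0$ at which $\pi$ is étale and $\Psi$ is a morphism to $T$, such that $\pi(y_0)$ has rational coordinates with $u_m\neq0$. Translate $X$ so that $\Psi(y_0)=(1,\dots,1)$.

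Expand functions at $y_0$ as power series in the $a_j-a_j(y_0)$. Applying $\partial$ to coefficients is a derivation that kills the $a_j$, because $a_j(y_0)\in\mathbb Q$. By uniqueness it agrees on $\mathbb C(Y)$ with the standard extension. In particular, $(\tilde\partial\Psi_i)(y_0)=\partial(1)=0$.

If $\kappa(\partial)=0$, it follows from Lemma 19(ii) that $\varphi_\partial=0$. By Lemma 19(iii), $\partial$ then vanishes on the field $F$ generated by the coefficients of the Gröbner basis. This is a field of definition of our translate, so
$$\mu(X)\leqslant\mathrm{trdeg}_{\mathbb Q}F\leqslant\dim W/U .\qquad\square$$

**3.6**

Write $\mu=\mu(X)$. Let $V\subseteq\mathbb P^{m-1+\mu}$ be the image of $Y$ under the linear system $W$. Since $U\subseteq W$ has no base points, $\pi$ factors as
$$Y\longrightarrow Y_0\longrightarrow V\longrightarrow\mathbb P^{m-1},$$
where $Y_0$ is the normalization of $V$ and the last map is a finite linear projection. Let $r$ be the degree of $Y\to Y_0$. Then $V$ has degree $k_0=k/r$.

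*Proof of Theorem 5.* The variety $V$ is irreducible and nondegenerate of codimension $\mu$. Its degree is therefore at least $\mu+1$:
$$\mu+1\leqslant k_0\leqslant k. \tag{2}$$
$\square$

*Proof of Theorem 6.* Let $\Psi_0$ be the entrywise norm of $\Psi_X$ from $\mathbb C(Y)$ to $\mathbb C(Y_0)$. The logarithmic derivative of a norm is the trace of the logarithmic derivative. Hence $\Psi_0$ is critical. Since $\varphi_\partial(\Psi_X)/u_m\in\mathbb C(Y_0)$, we also have
$$\varphi_\partial(\Psi_0)=r\,\varphi_\partial(\Psi_X). \tag{3}$$

The field generated by $\Psi_0$ over $\mathbb C(\mathbb P^{m-1})$ is stable under standard extensions. By (3) it contains every $\varphi_\partial(\Psi_X)/u_m$, so it equals $\mathbb C(Y_0)$. By Lemma 15, $\Psi_0$ is the estimator of a variety $X_0$ with likelihood cover $Y_0$.

Write $\Psi_0=H*\Psi_2$, where $\Psi_2$ is the estimator of a Horn twist $Z$ of dimension $e(X_0)$. We may take $\mathbf d=(1,\dots,1)$ in $H$, so that $\varphi_\partial(H)=0$. Put
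$$\Psi_1=\Psi_X^{\,r}*\Psi_0^{-1}*H .$$
This map is critical, and $\varphi_\partial(\Psi_1)=0$ for all $\partial$ by (3). By Lemmas 15 and 19(iii), it is the pullback of the estimator of a variety defined over $\overline{\mathbb Q}$.

If the monodromy group is primitive, then $\mathbb C(Y)/\mathbb C(\mathbb P^{m-1})$ has no proper intermediate field. Since $k_0\geqslant2$ by (2), we get $r=1$ and $\Psi_1=H$. It remains to bound $e(X_0)$.

*First bound.* We show that $e(X_0)\leqslant k_0-1$. We may assume that $k_0\leqslant m-1$. For general $\varphi\in W$, the function $\varphi/u_m$ generates $\mathbb C(Y_0)$ over $\mathbb C(\mathbb P^{m-1})$. So $(\mathbf u:\varphi)$ maps $Y_0$ birationally onto a hypersurface $V'\subseteq\mathbb P^m$ of degree $k_0$.

Over a general $\Lambda$ of dimension $k_0$, this is a hypersurface of degree $k_0$ in $\mathbb P^{k_0+1}$. The lines on it through a given point are cut out by $k_0$ equations in $\mathbb P^{k_0}$, so there is at least one. A line through a general point lifts to a line of $Y_0$. Theorem 3 now gives the bound.

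*Second bound.* Let $C\subseteq Y_0$ be the preimage of a general line, and let $g_0$ be its genus. The curve $C$ is obtained from $Y_0$ by $m-2$ successive irreducible normal hyperplane sections. At each step, the kernel of restriction on sections of $h$ is spanned by the equation of the hyperplane.

Hence $W$ maps $C$ birationally onto a nondegenerate curve of degree $k_0$ in $\mathbb P^{\mu+1}$. Write $k_0-1=q\mu+\varepsilon$ with $0\leqslant\varepsilon<\mu$. By (2), $q\geqslant1$. Castelnuovo's bound [ACGH85, III.2] states that
$$g_0\leqslant\mu\binom q2+q\varepsilon. \tag{4}$$
Put $x=\varepsilon/\mu$ and $t=q+x=(k_0-1)/\mu$. The discriminant of $Y_0$ has degree
$$\delta_0=2g_0+2(k_0-1)\leqslant(q+1)(q\mu+2\varepsilon)=\mu\big(t^2+t+x(1-x)\big)\leqslant(k_0-1)\Big(t+\frac54\Big).$$
By Theorem 4,
$$e(X_0)\leqslant\frac{2\delta_0}{k_0}-1<\frac{2k_0}{\mu}+\frac32 .\qquad\square$$

Corollary 7 is the case $r=1$ of Theorem 6, since a transitive permutation group of prime degree is primitive.

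**3.7**

We need Hartshorne's theorem on curves of high self-intersection [Har69, Theorem 4.1]. Let $C$ be a smooth curve of genus $g$ on a smooth projective surface, with $C^2>4g+5$. Then there is a birational map to a geometrically ruled surface that is an isomorphism near $C$ and takes $C$ to a section.

*Proof of Theorem 8.* In all three cases $\mu\geqslant k/2$. By (2) we have $k_0>k/2$, so $r=1$, $Y_0=Y$, and $X_0=X$. Moreover $q=1$ in (4), so that
$$g\leqslant k-1-\mu .$$

(i) We have $\delta=2g-2+2k\leqslant4k-2\mu-4<3k$. Theorem 4 gives $e(X)<5$.

(ii) We may assume that $m\geqslant3$. The hypothesis gives
$$4g+5\leqslant4k-4\mu+1<k .$$
Let $M$ be the preimage of a general plane, and let $C\subseteq M$ be the preimage of a general line in that plane. The curve $C$ lies in the smooth locus of $M$, and $C^2=k$.

Apply Hartshorne's theorem on a resolution of $M$. The strict transform of a general fiber of the ruling has intersection number one with $C$, so its image in $M$ is a line. Thus $M$ is a union of lines, and $e(X)\leqslant1$ by Theorem 3. Since $k\geqslant2$, equality holds.

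(iii) Now $V$ has degree one more than its codimension. By the theorem of del Pezzo and Bertini [EH87], it is a quadric, a rational normal scroll, the Veronese surface, or a cone over one of these. All of these are normal and rational, so $Y=V$.

If $V$ is a quadric, then $k=2$, and $e(X)=1$ by the first bound in Section 3.6. A scroll or a cone over a scroll is swept out by linear spaces of codimension one, so $e(X)=1$ by Theorem 3. In both cases the resulting curve is dominated by $Y$ and is therefore rational.

In the remaining case $k=4$, and the largest linear subspaces of $Y$ through a general point have codimension two. Theorem 3 gives $e(X)=2$. $\square$

## References

[ACGH85] E. Arbarello, M. Cornalba, P. Griffiths, and J. Harris, *Geometry of algebraic curves I*, Springer, 1985.

[CHKS06] F. Catanese, S. Hoşten, A. Khetan, and B. Sturmfels, *The maximum likelihood degree*, Amer. J. Math. 128 (2006), 671–697.

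[CS08] K. Corlette and C. Simpson, *On the classification of rank-two representations of quasiprojective fundamental groups*, Compos. Math. 144 (2008), 1271–1331.

[DMS21] E. Duarte, O. Marigliano, and B. Sturmfels, *Discrete statistical models with rational maximum likelihood estimator*, Bernoulli 27 (2021), 135–154.

[EH87] D. Eisenbud and J. Harris, *On varieties of minimal degree (a centennial account)*, Proc. Sympos. Pure Math. 46, Part 1 (1987), 3–13.

[GKZ94] I. Gelfand, M. Kapranov, and A. Zelevinsky, *Discriminants, resultants, and multidimensional determinants*, Birkhäuser, 1994.

[Har69] R. Hartshorne, *Curves with high self-intersection on algebraic surfaces*, Publ. Math. IHÉS 36 (1969), 111–125.

[HKS05] S. Hoşten, A. Khetan, and B. Sturmfels, *Solving the likelihood equations*, Found. Comput. Math. 5 (2005), 389–407.

[Hor89] J. Horn, *Ueber die Convergenz der hypergeometrischen Reihen zweier und dreier Veränderlichen*, Math. Ann. 34 (1889), 544–600.

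[Huh13] J. Huh, *The maximum likelihood degree of a very affine variety*, Compos. Math. 149 (2013), 1245–1266.

[Huh14] J. Huh, *Varieties with maximum likelihood degree one*, J. Algebr. Stat. 5 (2014), 1–17.

[Ito15] A. Ito, *Algebro-geometric characterization of Cayley polytopes*, Adv. Math. 270 (2015), 598–608.

[JLR25] E. Jovinelly, B. Lehmann, and E. Riedl, *Optimal bounds in Bend-and-Break*, arXiv, 2025.

[Kap91] M. Kapranov, *A characterization of A-discriminantal hypersurfaces in terms of the logarithmic Gauss map*, Math. Ann. 290 (1991), 277–285.

[MM86] Y. Miyaoka and S. Mori, *A numerical criterion for uniruledness*, Ann. of Math. 124 (1986), 65–69.

[RT15] J. I. Rodriguez and X. Tang, *Data-discriminants of likelihood equations*, Proc. ISSAC 2015.

[Spe08] D. Speyer, *Tropical linear spaces*, SIAM J. Discrete Math. 22 (2008), 1527–1558.

[TW24] S. Telen and M. Wiesmann, *Euler stratifications of hypersurface families*, arXiv:2407.18176.
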